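\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bH}{\mathbf H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sc}{\mathbf S^{\mathfrak c}_{n,d}}
\newcommand{\ld}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\LR}[1]{\llbracket #1\rrbracket}

\title[The multiplication formula in affine type C]{A short proof of the multiplication formula for affine Schur algebras of type C}
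\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fan, Lai, Li, Luo and Wang for multiplication by a tridiagonal basis element in the affine $q$-Schur algebra of type C. Each coefficient in the formula is shown to be a ratio of Poincar\'e polynomials of double cosets, multiplied by a probability. The probability concerns random complements of subspaces over a finite field, and it is computed by elementary linear algebra. The proof needs neither a multiplication formula for the affine Hecke algebra nor a count of isotropic subspaces. It also applies to unequal parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Beilinson, Lusztig and MacPherson \cite{BLM90} obtained quantum $\mathfrak{gl}_n$ from explicit formulas for multiplication by the generators of $q$-Schur algebras. In affine type A the corresponding formulas, for generators indexed by bidiagonal matrices, are due to Du and Fu \cite{DF15}.

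In affine type C the generators are indexed by tridiagonal matrices, and the formula is considerably harder. It is the central theorem of Fan, Lai, Li, Luo and Wang \cite[Theorem~B]{FLLLW}, on which their monomial bases, stabilization algebras and quantum symmetric pairs are built. Their proof fills Chapters 3 and 4 of that work. A product in the affine Hecke algebra is expanded over sets of disjoint transpositions, and the terms are then collected by two weighted enumerations.

Fan and Li \cite{FL19} found a formula of a different shape by counting chains of symplectic lattices. This takes separate counts of type A and type C, and each coefficient contains further sums over triangular matrices. Luo and Yu \cite{LY25} extended the method of \cite{FLLLW} to three parameters, and verified that the two formulas are equivalent.

\subsection{The goal}

Our aim is to prove the formula of \cite{FLLLW}, in its original form and generality, without the expansion and the two enumerations. We rely only on textbook facts about Coxeter groups and on Iwahori's realization of the Hecke algebra of a symmetric group. The applications in \cite{FLLLW} are deduced there from the formula, and we do not revisit those deductions.

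\subsection{Main result}

The affine Schur algebra $\Sc$ has a basis $\{e_A\}$ indexed by a set $\Xi_{n,d}$ of matrices, and each $A$ labels a double coset $\cO_A$ in the affine Weyl group. The remaining notation is explained in \S\ref{sec:notation} and \S\ref{sec:split}.

\begin{mainthm}[Theorem~\ref{thm:main}; {\cite[Theorem~B]{FLLLW}}]
Let $A,B\in\Xi_{n,d}$. If $B$ is tridiagonal and its column sums are the row sums of $A$, then
\[
e_Be_A=\sum_{T\in\Theta_{B,A}}\ \sum_{S\in\Gamma_T}
(v^2-1)^{n(S)}\,v^{2(\ell(A,B,S,T)-n(S)-h(S,T))}\,\LR{A;S;T}\;e_{A^{(T-S)}}.
\]
\end{mainthm}

The proof identifies the coefficient indexed by $(T,S)$ as
\begin{equation}\label{eq:shape}
\frac{\pi(\cO_B)\,\pi(\cO_{A_T})}{\pi(W_\mu)\,\pi(\cO_{A^{(T-S)}})}\cdot P(T,S),
\end{equation}
where $\pi$ denotes the Poincar\'e polynomial. Two observations lead to this. First, $T$ labels a double coset $\cO_{A_T}\subset\cO_A$ for a smaller parabolic subgroup. Its weight is therefore given by the same general formula as the other factors of the ratio, and this accounts for every feature of type C. Second, the shortest element of $\cO_B$ acts on flags over $\FF_q$ by replacing certain subspaces with random complements. Choosing a complement one step at a time along a filtration gives the probability $P(T,S)$ directly as a product.

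The refinement of $\mu$ by $B$, the description of the shortest element of $\cO_B$, and the indices $T,S$ are taken from \cite{FLLLW}. Normalized Hecke algebra elements are treated as Markov kernels in \cite{DR00,DRS22}. Counting subspaces along a filtration is classical, and it is used for this problem in \cite{FL19}. That sums over rook placements, such as the sets of transpositions in \cite{FLLLW}, count matrices over $\FF_q$ is an idea of Solomon and Haglund; see \cite{Ha98}. Our contribution is the factorization \eqref{eq:shape} and the reduction of its second factor to a single count of complements.

\subsection{The organization}

Section~\ref{sec:cosets} sets up double cosets, and Section~\ref{sec:count} counts complements. The theorem is proved in Section~\ref{sec:mult}. The rest of the paper is not used in that proof. Section~\ref{sec:variants} treats unequal parameters and the Hecke algebra formula of \cite{FLLLW}, and Appendix~\ref{sec:length} expresses the lengths in the theorem through matrix entries.

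\medskip
\noindent\textbf{Notations.}
We write $\NN=\{0,1,\dots\}$, $[a..b]=[a,b]\cap\ZZ$ and $q=v^2$. For $m\in\ZZ$ and $k\in\NN$, put
\[
[m]=\frac{q^m-1}{q-1},\qquad [k]^!=[1][2]\cdots[k],\qquad
\qb mk=\frac{[m][m-1]\cdots[m-k+1]}{[k]^!}.
\]
For a finitely supported sequence $x=(x_j)_{j\in\ZZ}$, put $|x|=\sum_jx_j$ and $x_{<j}=\sum_{k<j}x_k$, and define $x_{\le j}$, $x_{>j}$, $x_{\ge j}$ likewise. Sequences and matrices are compared entry by entry.

\section{Affine Schur algebras and double cosets}\label{sec:cosets}

In this section we define $\Sc$ and compute the Poincar\'e polynomial of a double coset. We allow the two compositions involved to have different numbers of parts.

\subsection{The affine Weyl group}

Fix $d\ge2$ and put $D=2d+2$. Let $W$ be the group of permutations $g$ of $\ZZ$ with $g(-x)=-g(x)$ and $g(x+D)=g(x)+D$. Let $s_0$, $s_k$ $(0<k<d)$ and $s_d$ be obtained from the transpositions $(-1,1)$, $(k,k+1)$ and $(d,d+2)$ by imposing these symmetries. They make $W$ a Coxeter group of type $\widetilde{\mathrm C}_d$, and
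\begin{equation}\label{eq:descent}
\ell(gs_k)>\ell(g)\iff g(k)<g(k+1)\qquad(0\le k\le d).
\end{equation}
See \cite[\S8.4]{BB05}, where the fixed points $d+1+D\ZZ$ are omitted.

Let $r\in\NN$ and $n=2r+2$. Let $\Lambda_r$ be the set of $\ld=(\ld_0,\dots,\ld_{r+1})\in\NN^{r+2}$ with sum $d$. Such a $\ld$ cuts $\ZZ$ into consecutive, possibly empty, intervals $R^\ld_i$ $(i\in\ZZ)$ with
\[
R^\ld_{-i}=-R^\ld_i,\qquad R^\ld_{i+n}=R^\ld_i+D,\qquad
|R^\ld_i|=\begin{cases}\ld_i&\text{if }1\le i\le r,\\ 2\ld_i+1&\text{if }i=0,r+1.\end{cases}
\]
Their common stabilizer $W_\ld$ is a finite standard parabolic subgroup. By \eqref{eq:descent}, the shortest element of a coset $gW_\ld$ is increasing on each $R_i^\ld$. For a finite set $X\subset W$, put $\pi(X)=\sum_{w\in X}q^{\ell(w)}$, and abbreviate $\pi_\ld=\pi(W_\ld)$.

\subsection{Matrices}

Let $\ld\in\Lambda_{r'}$, $\mu\in\Lambda_r$ and $n'=2r'+2$. Let $\Xi(\ld,\mu)$ be the set of $\ZZ\times\ZZ$ matrices $A$ over $\NN$ with row sums $|R^\ld_i|$, column sums $|R^\mu_j|$, and
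\[
a_{ij}=a_{-i,-j}=a_{i+n',j+n}.
\]
The group generated by these symmetries acts freely on the positions $(i,j)$, except on the orbits of $(0,0)$ and $(r'+1,r+1)$, where the entries are odd. Define $[A]^!_\fc$ as a product over the orbits: a free orbit contributes $[a_{ij}]^!$, and an exceptional one contributes $[2][4]\cdots[a_{ij}-1]$. Put
\[
\cO_A=\{g\in W: |R^\ld_i\cap gR^\mu_j|=a_{ij}\text{ for all }i,j\}.
\]
These sets partition $W$ as $A$ runs over $\Xi(\ld,\mu)$.

Cut each $R^\mu_j$ into consecutive intervals $X_{ij}$ of sizes $a_{ij}$, ordered by $i$. Cut each $R^\ld_i$ into consecutive intervals $Y_{ij}$ of sizes $a_{ij}$, ordered by $j$. Let $g_A$ map each $X_{ij}$ increasingly onto $Y_{ij}$. The construction respects the symmetries, so $g_A\in\cO_A$. Put $\ell(A)=\ell(g_A)$.

\begin{lem}\label{lem:matrix}
The set $\cO_A$ is a $(W_\ld,W_\mu)$-double coset with shortest element $g_A$, and $\pi(g_A^{-1}W_\ld g_A\cap W_\mu)=[A]^!_\fc$.
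\end{lem}

\begin{proof}
Clearly $\cO_A$ is a union of double cosets. Let $g$ be shortest in one of them. Then $g$ is increasing on each $R^\mu_j$, and $g^{-1}$ on each $R^\ld_i$. This forces $g^{-1}R^\ld_i\cap R^\mu_j=X_{ij}$ and $R^\ld_i\cap gR^\mu_j=Y_{ij}$, and hence $g=g_A$.

The group $g_A^{-1}W_\ld g_A\cap W_\mu$ is the standard parabolic subgroup stabilizing all $X_{ij}$. It has a factor $\fS_{a_{ij}}$ for each free orbit, and a factor of type $\mathrm C_{(a_{ij}-1)/2}$ for each exceptional one. Their Poincar\'e polynomials are the factors of $[A]^!_\fc$.
\end{proof}

\subsection{Averages in the Hecke algebra}

The Hecke algebra $\bH$ is free over $\ZZ[v,v^{-1}]$ on elements $T_w$ $(w\in W)$. We have $T_wT_{w'}=T_{ww'}$ when lengths add, and $(T_{s_k}+1)(T_{s_k}-q)=0$. Put $T_X=\sum_{w\in X}T_w$ and $x_\ld=T_{W_\ld}$, and let
\[
\Sc=\operatorname{End}_{\bH}\Big(\bigoplus_{\ld\in\Lambda_r}x_\ld\bH\Big),
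\qquad \Xi_{n,d}=\bigsqcup_{\ld,\mu\in\Lambda_r}\Xi(\ld,\mu).
\]
For $A\in\Xi(\ld,\mu)$, the element $e_A$ is the map $x_\mu\bH\to x_\ld\bH$ with $e_A(x_\mu)=T_{\cO_A}$, extended by zero to the other summands.

To prove identities we may extend scalars to $\mathbb Q(v)$. Put
\[
\tau_w=q^{-\ell(w)}T_w,\qquad \ep_\ld=x_\ld/\pi_\ld,\qquad \ep_A=T_{\cO_A}/\pi(\cO_A).
\]
The quadratic relation gives $\tau_w\ep_\ld=\ep_\ld=\ep_\ld\tau_w$ for $w\in W_\ld$. In particular $\ep_\ld^2=\ep_\ld$.

\begin{lem}\label{lem:average}
Let $A\in\Xi(\ld,\mu)$, where $\ld\in\Lambda_{r'}$ and $\mu\in\Lambda_r$. Then
\begin{enumerate}
\item[(a)] $\pi(\cO_A)=q^{\ell(A)}\pi_\ld\pi_\mu/[A]^!_\fc$;
\item[(b)] $\ep_\ld\tau_y\ep_\mu=\ep_A$ for every $y\in\cO_A$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following property of parabolic double cosets in any Coxeter group \cite[\S4.3]{DDPW}. Each $y\in\cO_A$ is uniquely a product
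\begin{equation}\label{eq:factor}
y=wg_Aw',
\end{equation}
where $w\in W_\ld$, and $w'\in W_\mu$ is shortest in $(g_A^{-1}W_\ld g_A\cap W_\mu)w'$. Moreover, the three lengths add up to $\ell(y)$. With Lemma~\ref{lem:matrix} this gives (a). It also shows that $\ep_\ld\tau_y\ep_\mu=\ep_\ld\tau_{g_A}\ep_\mu$. Since $T_{\cO_A}\in x_\ld\bH\cap\bH x_\mu$, we obtain
\[
T_{\cO_A}=\ep_\ld T_{\cO_A}\ep_\mu=\pi(\cO_A)\,\ep_\ld\tau_{g_A}\ep_\mu ,
\]
which proves (b).
\end{proof}

\section{Counting complements}\label{sec:count}

In this section $q$ is a prime power, and vector spaces are finite dimensional over $\FF_q$. We determine how the complements of a subspace meet a given filtration.

\subsection{One step}

\begin{lem}\label{lem:step}
Let $X,Y\subset V$ be subspaces with
\[
\dim(X\cap Y)=z,\quad \dim X=z+x,\quad \dim Y=z+y,\quad \dim V/(X+Y)=w.
\]
The number of subspaces $Z\subset V$ of dimension $k+l$ such that $Z\cap X=Z\cap Y=0$ and $\dim\big(Z\cap(X+Y)\big)=k$ is
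\[
q^{kz+l(z+x+y-k)}\,|\mathrm{GL}_k(\FF_q)|\qb xk\qb yk\qb wl .
\]
\end{lem}

\begin{proof}
First choose $Z_0=Z\cap(X+Y)$. It must map isomorphically onto a subspace of $X/(X\cap Y)\oplus Y/(X\cap Y)$ that meets both summands trivially. Such a subspace is the graph of an isomorphism between $k$-dimensional subspaces of the summands, and it has $q^{kz}$ lifts. Next choose the $l$-dimensional image of $Z$ in $V/(X+Y)$. It has $q^{l(z+x+y-k)}$ lifts to $V/Z_0$.
\end{proof}

\subsection{A random complement}

Let $(F_j)_{j\in\ZZ}$ be an increasing filtration of $V$, with $F_j=0$ for $j\ll0$ and $F_j=V$ for $j\gg0$. The \emph{type} of a subspace $U$ is the sequence of dimensions of the spaces $(U\cap F_j)/(U\cap F_{j-1})$.

Suppose that $U$ has type $a$ and $V$ has type $a+b$. Call a pair of integer sequences $(\alpha,\beta)$ an \emph{exchange} if $0\le\alpha\le a$, $0\le\beta\le b$ and $|\alpha|=|\beta|$. For such a pair put
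\begin{align*}
h&=\sum_j\beta_j\Big(b_{\le j}-\frac{\beta_j+1}{2}\Big)
+\sum_j(a_j-\alpha_j)(b_{<j}+\beta_{\ge j}-\alpha_{>j}),\\
M&=\prod_j\qb{a_j}{\alpha_j}\qb{b_j}{\beta_j}\qb{\beta_{<j}-\alpha_{<j}}{\alpha_j}[\alpha_j]^! .
\end{align*}

\begin{prop}\label{prop:complement}
One can attach an exchange $(\alpha,\beta)$ to each complement $U'$ of $U$ in $V$ so that the following hold.
\begin{enumerate}
\item[(a)] The type of $U'$ is $b-\beta+\alpha$.
\item[(b)] A uniformly random complement has exchange $(\alpha,\beta)$ with probability
\[
(q-1)^{|\beta|}\,q^{-|\beta|-h}\,M .
\]
\end{enumerate}
\end{prop}

\begin{proof}
A subspace $U'$ with $U'\cap U=0$ is built by choosing the spaces $U'_j=U'\cap F_j$ in turn. Given $U'_{j-1}$, let $X$ and $Y$ be the images of $F_{j-1}$ and $U\cap F_j$ in $F_j/U'_{j-1}$. The conditions on $Z=U'_j/U'_{j-1}$ are exactly $Z\cap X=Z\cap Y=0$. Define
\[
\alpha_j=\dim\big(Z\cap(X+Y)\big),\qquad \beta_j=\operatorname{codim}(X+Y+Z),
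\]
the codimension being taken in $F_j/U'_{j-1}$.

Since $X+Y$ has codimension $b_j$, we have $\dim Z=b_j-\beta_j+\alpha_j$. This gives (a), and shows that $U'$ is a complement if and only if $|\alpha|=|\beta|$. Further, $Y\cong U\cap F_j$ and $X\cap Y\cong U\cap F_{j-1}$, while $\dim X=a_{<j}+\beta_{<j}-\alpha_{<j}$. So Lemma~\ref{lem:step} applies with
\[
z=a_{<j},\quad x=\beta_{<j}-\alpha_{<j},\quad y=a_j,\quad w=b_j,\quad k=\alpha_j,\quad l=b_j-\beta_j .
\]
In particular $\alpha\le a$ and $\beta\le b$.

Put $s=|\alpha|=|\beta|$, $\bar a=a-\alpha$ and $\bar b=b-\beta$, and recall that $|\mathrm{GL}_k(\FF_q)|=(q-1)^kq^{\binom k2}[k]^!$. Multiplying over $j$, we find that the number of complements with exchange $(\alpha,\beta)$ is $(q-1)^sq^eM$, where
\[
e=\sum_j\Big(\binom{\alpha_j}{2}+\alpha_ja_{<j}+\bar b_j(\bar a_{\le j}+\beta_{<j})\Big).
\]
(If some step is impossible, the first such step contributes a zero factor to $M$.)

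There are $q^{|a||b|}$ complements in all, so it remains to check that $e+h=|a||b|-s$. The sum $\sum_j\big(\binom{\alpha_j}2+\alpha_j\alpha_{<j}\big)$ equals $\binom s2$, and likewise for $\beta$. Also $b_{<j}+\beta_{\ge j}-\alpha_{>j}=\bar b_{<j}+\alpha_{\le j}$. Hence
\begin{align*}
e&=\binom s2+\sum_j\big(\alpha_j\bar a_{<j}+\bar b_j\beta_{<j}+\bar b_j\bar a_{\le j}\big),\\
h&=\binom s2+\sum_j\big(\bar a_j\alpha_{\le j}+\beta_j\bar b_{\le j}+\bar a_j\bar b_{<j}\big).
\end{align*}
Add corresponding terms, using $\sum_j(x_jy_{<j}+y_jx_{\le j})=|x||y|$. The result is
\[
e+h=s(s-1)+s|\bar a|+s|\bar b|+|\bar a||\bar b|=|a||b|-s. \qedhere
\]
\end{proof}

\begin{exa}
Let $(F_j)$ be a complete flag in $\FF_q^4$, and let $U$ be a complement of $F_2$. Then $a=(0,0,1,1)$ and $b=(1,1,0,0)$. The complements of $U$ are the graphs of linear maps $F_2\to U$, and $s$ is the rank of the map. The six exchanges occur
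\[
1,\qquad q-1,\quad (q-1)q,\quad (q-1)q,\quad (q-1)q^2,\qquad (q-1)^2q[2]
\]
times, and these numbers add up to $q^4$. They correspond to the six matrices $S$ in the running example of \cite[Chapter~4]{FLLLW}.
\end{exa}

\section{Multiplication formula for $\Sc$}\label{sec:mult}

In this section we prove the main theorem. Fix $\ld,\mu,\nu\in\Lambda_r$, a matrix $A\in\Xi(\mu,\nu)$, and a matrix $B\in\Xi(\ld,\mu)$ with $b_{ij}=0$ for $|i-j|>1$.

\subsection{The terms of the formula}\label{sec:notation}

We follow the notation of \cite{FLLLW}. Let $\Theta_n$ be the set of $\ZZ\times\ZZ$ matrices $T=(t_{ij})$ over $\NN$ with finitely supported rows and $t_{i+n,j+n}=t_{ij}$. Write $t_{i\bullet}$ for the $i$th row of $T$, and put
\[
(T_\theta)_{ij}=t_{ij}+t_{-i,-j},\qquad \widehat T_{ij}=t_{i+1,j},\qquad
t^\dagger_{ij}=t_{1-i,-j},\qquad [T]^!=\prod_{i=1}^n\prod_j[t_{ij}]^!.
\]
Then $T\mapsto T^\dagger=(t^\dagger_{ij})$ is an involution. Rows $1,\dots,r+1$ of $T$ and of $T^\dagger$ can be chosen freely, and together they determine $T$. The index sets are
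\begin{align*}
\Theta_{B,A}&=\{T\in\Theta_n: T_\theta\le A,\ |t_{i\bullet}|=b_{i-1,i}\text{ for all }i\},\\
\Gamma_T&=\{S\in\Theta_n: S\le T,\ |s_{i\bullet}|=|s^\dagger_{i\bullet}|\text{ for all }i\}.
\end{align*}
For $T\in\Theta_{B,A}$ and $S\in\Gamma_T$, put $n(S)=\sum_{i=1}^{r+1}|s_{i\bullet}|$ and
\begin{align*}
h(S,T)&=\sum_{i=1}^{r+1}\sum_j s_{ij}\Big(\sum_{k\le j}t_{ik}-\frac{s_{ij}+1}2\Big)\\
&\quad+\sum_{i=1}^{r+1}\sum_j(t^\dagger_{ij}-s^\dagger_{ij})
\Big(\sum_{k<j}t_{ik}+\sum_{k\ge j}s_{ik}-\sum_{k>j}s^\dagger_{ik}\Big),\\
\LR S&=\prod_{i=1}^{r+1}\prod_j\qb{\sum_{k<j}(s_{ik}-s^\dagger_{ik})}{s^\dagger_{ij}}[s^\dagger_{ij}]^!,\\
A^{(T-S)}&=A-(T-S)_\theta+(\widehat{T-S})_\theta,\\
\LR{A;S;T}&=\frac{[A^{(T-S)}]^!_\fc}{[T-S]^!\,[S]^!\,[A-T_\theta]^!_\fc}\,\LR S .
\end{align*}
Since $(\widehat{S^\dagger})_\theta=S_\theta$, we can also write
\begin{equation}\label{eq:output}
A^{(T-S)}=A-T_\theta+(\widehat{T'})_\theta,\qquad\text{where } T'=T-S+S^\dagger .
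\end{equation}
This matrix is nonnegative, and its row and column sums show that it lies in $\Xi(\ld,\nu)$.

\subsection{Splitting a double coset}\label{sec:split}

Cut $R^\mu_i$ into consecutive intervals $R_i^-,R_i^0,R_i^+$ of sizes $b_{i-1,i},b_{ii},b_{i+1,i}$. They are the intervals $R^\delta_{3i-1},R^\delta_{3i},R^\delta_{3i+1}$ of a composition $\delta\in\Lambda_{3r+2}$, and $R_i^+=-R^-_{-i}$. They are also the intervals $X_{i-1,i},X_{ii},X_{i+1,i}$ attached to $B$, so Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:delta}
\pi_\delta=[B]^!_\fc .
\end{equation}

For $y\in W$ and a finite set $X\subset\ZZ$, let $c_y(X)$ be the sequence $(|X\cap yR^\nu_j|)_{j\in\ZZ}$. For $T\in\Theta_{B,A}$, define $A_T\in\Xi(\delta,\nu)$ by splitting each row of $A$ into three:
\[
(A_T)_{3i-1,j}=t_{ij},\qquad (A_T)_{3i,j}=(A-T_\theta)_{ij},\qquad (A_T)_{3i+1,j}=t_{-i,-j}.
\]
As in \cite{FLLLW}, let $w_{A,T}$ be the shortest $w\in W_\mu$ such that $c_{wg_A}(R_i^-)=t_{i\bullet}$ for all $i$. The next proof shows that it exists. Put
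\[
\ell(A,B,S,T)=\ell(A)+\ell(B)-\ell(A^{(T-S)})+\ell(w_{A,T}).
\]

\begin{lem}\label{lem:split}
We have $\cO_A=\bigsqcup_{T\in\Theta_{B,A}}\cO_{A_T}$. Moreover,
\[
\ell(A_T)=\ell(A)+\ell(w_{A,T}),\qquad [A_T]^!_\fc=[A-T_\theta]^!_\fc\,[T]^! .
\]
\end{lem}

\begin{proof}
The $A_T$ are precisely the matrices in $\Xi(\delta,\nu)$ whose rows $3i-1,3i,3i+1$ add up to row $i$ of $A$, for every $i$. This gives the decomposition. An element $y\in\cO_A$ lies in $\cO_{A_T}$ if and only if $c_y(R_i^-)=t_{i\bullet}$ for all $i$.

Write $g_{A_T}=wg_Aw'$ as in \eqref{eq:factor}, with $w\in W_\mu$ and $w'\in W_\nu$. Since $g_{A_T}$ is the shortest element of $\cO_{A_T}$, we have $w'=1$ and $w=w_{A,T}$. This proves the length formula. Finally, the rows $3i$ contribute $[A-T_\theta]^!_\fc$ to $[A_T]^!_\fc$, and the rows $3i\pm1$ together contribute $[T]^!$.
\end{proof}

\subsection{Multiplication by $\tau_{g_B}$}

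We recall Iwahori's theorem \cite{Iw64} for $\mathrm{GL}_N(\FF_q)$. Each pair $(E,G)$ of complete flags in $\FF_q^N$ has a unique \emph{position} $u\in\fS_N$, defined by
\[
\dim(E_k\cap G_l)=\big|[1..k]\cap u[1..l]\big|\qquad\text{for all }k,l.
\]
For fixed $G$ and $u$ there are $q^{\ell(u)}$ such flags $E$. The Hecke algebra of $\fS_N$ acts on the left on the span of all flags, with $T_u$ sending $G$ to the sum of these $E$.

Thus $\tau_u$ sends $G$ to their average. Choose $E$ uniformly with $(E,G)$ in position $u$, and then $E'$ uniformly with $(E',E)$ in position $g$. Applying $\tau_g\tau_u$ to $G$ shows that
\begin{equation}\label{eq:walk}
\tau_g\tau_u=\sum_{u'\in\fS_N}\operatorname{Prob}\big((E',G)\text{ has position }u'\big)\,\tau_{u'} .
\end{equation}

\begin{lem}\label{lem:cross}
Let $T\in\Theta_{B,A}$ and $y\in\cO_{A_T}$. Then
\[
\ep_\ld\tau_{g_B}\tau_y\ep_\nu=\sum_{S\in\Gamma_T}P(T,S)\,\ep_{A^{(T-S)}},
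\]
where
\[
P(T,S)=(q-1)^{n(S)}q^{-n(S)-h(S,T)}\frac{[T]^!}{[S]^!\,[T-S]^!}\,\LR S .
\]
\end{lem}

\begin{proof}
By its definition, $g_B$ fixes each $R_i^0$ pointwise and moves the two adjacent parts of the interval $J_i=R^+_{i-1}\sqcup R^-_i$ past each other. So $g_B$ lies in the standard parabolic subgroup $W'=\prod_{i=1}^{r+1}\fS(J_i)$, where $J_1,\dots,J_{r+1}\subset[1..d]$. Moreover,
\begin{equation}\label{eq:rows}
R^\ld_i=g_BR^+_{i-1}\sqcup R^0_i\sqcup g_BR^-_{i+1}.
\end{equation}

Write $y=uz$ with $u\in W'$ and $z$ shortest in $W'y$. Then $\tau_{u'}\tau_z=\tau_{u'z}$ for all $u'\in W'$. The coefficients in the claimed identity are rational functions of $q$, so we may take $q$ to be a prime power. Apply \eqref{eq:walk} to $\tau_{g_B}\tau_u$, independently in each factor of $W'$. This produces a random element $u'\in W'$. Put $y'=u'z$, and define $C\in\Xi(\ld,\nu)$ by $y'\in\cO_C$. By Lemma~\ref{lem:average}(b), the element $\ep_\ld\tau_{g_B}\tau_y\ep_\nu$ is the expected value of $\ep_C$.

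Let $T'\in\Theta_n$ have rows $c_{y'}(g_BR_i^-)$. By symmetry, $(T')^\dagger$ has rows $c_{y'}(g_BR^+_{i-1})$. Since $W'$ fixes each $R_i^0$ pointwise, \eqref{eq:rows} gives
\begin{equation}\label{eq:C}
C=A-T_\theta+(\widehat{T'})_\theta .
\end{equation}
It remains to find the distribution of $T'$.

Fix $i\in[1..r+1]$, and put
\[
a=c_y(R^+_{i-1})=t^\dagger_{i\bullet},\qquad b=c_y(R_i^-)=t_{i\bullet},\qquad m=|a|,\qquad p=|b|.
\]
Identify $J_i$ with $[1..m+p]$, so that $R^+_{i-1}=[1..m]$ and $g_BR^-_i=[1..p]$. Let $G,E,E'$ be the flags in $V=\FF_q^{m+p}$ for this factor. As $z^{-1}$ is increasing on $J_i$, the set $J_i\cap\bigcup_{k\le j}zR^\nu_k$ is an initial segment $[1..N_j]$. Filter $V$ by $F_j=G_{N_j}$. By the definition of position, $E_k$ has type $c_y([1..k])$ and $E'_k$ has type $c_{y'}([1..k])$. In particular, $V$ has type $a+b$, $E_m$ has type $a$, and the type of $E'_p$ is row $i$ of $T'$.

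Since $[1..p]\cap g_B[1..m]=\emptyset$, the space $E'_p$ is a complement of $E_m$. Given $E$, it is uniformly distributed among the complements. Indeed, the automorphisms of $V$ acting trivially on $E_m$ and on $V/E_m$ fix $E$, and they permute the complements transitively. Let $(\alpha,\beta)$ be the exchange attached to $E'_p$ by Proposition~\ref{prop:complement}. Then row $i$ of $T'$ is $b-\beta+\alpha$. As $c_{y'}(J_i)=a+b$, row $i$ of $(T')^\dagger$ is $a-\alpha+\beta$.

Choosing an exchange for each $i\in[1..r+1]$ is the same as choosing $S\in\Gamma_T$, through $s^\dagger_{i\bullet}=\alpha$ and $s_{i\bullet}=\beta$. Then $T'=T-S+S^\dagger$, so $C=A^{(T-S)}$ by \eqref{eq:output} and \eqref{eq:C}. The probability of $S$ is the product over $i$ of the numbers in Proposition~\ref{prop:complement}(b), and this product is $P(T,S)$.
\end{proof}

\subsection{The formula}

\begin{thm}\label{thm:main}
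In $\Sc$ we have
\[
e_Be_A=\sum_{T\in\Theta_{B,A}}\ \sum_{S\in\Gamma_T}
(q-1)^{n(S)}\,q^{\ell(A,B,S,T)-n(S)-h(S,T)}\,\LR{A;S;T}\;e_{A^{(T-S)}}.
\]
\end{thm}

\begin{proof}
Since $T_{\cO_A}=\ep_\mu T_{\cO_A}\ep_\nu$, Lemma~\ref{lem:average}(b) for $B$ gives
\[
e_Be_A(x_\nu)=\frac{T_{\cO_B}T_{\cO_A}}{\pi_\mu}
=\frac{\pi(\cO_B)}{\pi_\mu}\sum_{y\in\cO_A}q^{\ell(y)}\,\ep_\ld\tau_{g_B}\tau_y\ep_\nu .
\]
By Lemmas~\ref{lem:split} and~\ref{lem:cross}, it follows that
\begin{equation}\label{eq:master}
e_Be_A=\sum_{T,S}\frac{\pi(\cO_B)\,\pi(\cO_{A_T})}{\pi_\mu\,\pi(\cO_{A^{(T-S)}})}\,P(T,S)\,e_{A^{(T-S)}} .
\end{equation}
By Lemma~\ref{lem:average}(a), equation \eqref{eq:delta} and Lemma~\ref{lem:split}, the fraction equals
\[
q^{\ell(B)+\ell(A_T)-\ell(A^{(T-S)})}\frac{[A^{(T-S)}]^!_\fc}{[A_T]^!_\fc}
=q^{\ell(A,B,S,T)}\frac{[A^{(T-S)}]^!_\fc}{[A-T_\theta]^!_\fc\,[T]^!}.
\]
Multiplying by $P(T,S)$ gives the stated coefficient.
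\end{proof}

The second form of \cite[Theorem~B]{FLLLW} is a rescaling of the first. It uses the standard basis $[A]=v^{-d_A}e_A$, where the values of the integers $d_A$ play no role here. Let a bar denote $v\mapsto v^{-1}$. Since $\overline{[k]}=v^{2-2k}[k]$, there is an integer $\gamma$, depending on $A,S,T$, with $\overline{\LR{A;S;T}}=v^\gamma\LR{A;S;T}$. Substituting in Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:standard}
We have
\[
[B][A]=\sum_{T\in\Theta_{B,A}}\ \sum_{S\in\Gamma_T}
v^{\beta(A,S,T)}(v^2-1)^{n(S)}\,\overline{\LR{A;S;T}}\;[A^{(T-S)}],
\]
where
\[
\beta(A,S,T)=d_{A^{(T-S)}}-d_A-d_B+2\big(\ell(A,B,S,T)-n(S)-h(S,T)\big)-\gamma .
\]
\end{cor}

\section{Variants}\label{sec:variants}

In this section we record two related formulas.

\subsection{Unequal parameters}

Let the quadratic relations be $(T_s+1)(T_s-q_s)=0$, where $q_{s_k}=q$ for $0<k<d$, and $q_{s_0},q_{s_d}$ are new indeterminates. Let $q_w$ be the product of the $q_s$ along a reduced expression of $w$, and use it in place of $q^{\ell(w)}$ in the definitions of $\pi$ and $\tau_w$. In the two exceptional factors of $[A]^!_\fc$, replace $[2k]$ by $[k](1+q_sq^{k-1})$, with $s=s_0$ and $s=s_d$ respectively. These factors become the two-parameter Poincar\'e polynomials of type C.

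Lemmas~\ref{lem:matrix} and~\ref{lem:average} then hold with the same proofs, with $q_{g_A}$ in place of $q^{\ell(A)}$. Lemma~\ref{lem:cross} is unchanged, because $W'$ contains neither $s_0$ nor $s_d$. Hence \eqref{eq:master} still holds, and it reads
\[
e_Be_A=\sum_{T,S}\frac{q_{g_B}\,q_{g_A}\,q_{w_{A,T}}}{q_{g_C}}\,
(q-1)^{n(S)}q^{-n(S)-h(S,T)}\,\LR{A;S;T}\;e_C ,
\]
where $C=A^{(T-S)}$. A three-parameter formula was first obtained, in another normalization, in \cite[Theorem~A]{LY25}.

\subsection{The Hecke algebra formula}

Our proof bypasses \cite[Theorem~A]{FLLLW}. We include that result for completeness. The argument below is the induction of \cite{FLLLW}, phrased in terms of words.

Let $y\in W$ be such that $f=y^{-1}$ is increasing on each $R^\delta_i$. Let $I$ be the union of the sets $R^+_{i-1}\times R^-_i$ for $1\le i\le r+1$. Let $K\subset W'$ consist of the products of disjoint transpositions $(j,k)\in I$ with $f(k)<f(j)$. For $\sigma\in K$, let $n(\sigma)$ be the number of transpositions. Let $h(\sigma)$ be the number of $(j,k)\in I$ with $f\sigma(j)>f(k)$ and $f(j)>f\sigma(k)$.

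\begin{prop}
We have $T_{g_B}T_y=\sum_{\sigma\in K}(q-1)^{n(\sigma)}q^{h(\sigma)}T_{g_B\sigma y}$.
\end{prop}

\begin{proof}
Encode $T_y$ by the word $f(1)\cdots f(d)$. For $0<x<d$, left multiplication by $T_{s_x}$ swaps the letters in places $x,x+1$ if they increase. Otherwise it swaps them with weight $q$, or keeps them with weight $q-1$.

Use the reduced expression of $g_B$ that carries the letters $f(j)$, $j\in R^+_{i-1}$, across $R^-_i$ one at a time, largest first. On meeting a smaller letter $f(k)$, the moving letter $f(j)$ either passes it with weight $q$, or replaces it with weight $q-1$. In the second case $f(k)$ moves on with weight $1$, being smaller than every letter it still has to pass. The letter $f(j)$ left behind is larger than all later moving letters, so it is never replaced.

The outcomes are thus indexed by $\sigma\in K$, which records the replacements. A pair $(j,k)$ contributes $q$ exactly when $f(k)<f(j)$, the letter $f(k)$ has not yet been replaced, and $f(j)$ stops beyond $k$ or not at all. These are the pairs counted by $h(\sigma)$.
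\end{proof}

\appendix
\section{Length formulas}\label{sec:length}

In this appendix we make the exponents in Theorem~\ref{thm:main} explicit.

\begin{prop}
For $A\in\Xi(\ld,\mu)$ with $\ld\in\Lambda_{r'}$ and $\mu\in\Lambda_r$, we have
\begin{equation}\label{eq:lenA}
2\ell(A)=\sum_{i=1}^{n'}\ \sum_{k<i,\ j<l}a_{ij}a_{kl}-\sum_{k<0<l}a_{kl}-\sum_{k<r'+1,\ l>r+1}a_{kl}.
\end{equation}
In the setting of Section~\ref{sec:mult}, we have
\begin{equation}\label{eq:lenw}
2\ell(w_{A,T})=\sum_{i=1}^n\sum_{j<l}t_{il}\,(2A-T-T_\theta)_{ij}-\sum_{l>0}t_{0l}-\sum_{l>r+1}t_{r+1,l}.
\end{equation}
\end{prop}

\begin{proof}
For $g\in W$, let $\operatorname{inv}(g)$ count the pairs $x<y$ with $g(x)>g(y)$, up to simultaneous translation by $D$. Let $N(g)$ count the pairs of this kind with $x\in\{0,d+1\}$.

Suppose that $g(k)<g(k+1)$, and pass from $g$ to $gs_k$. If $0<k<d$, then $\operatorname{inv}$ grows by $2$ and $N$ is unchanged. If $k=0$ or $d$, then $\operatorname{inv}$ grows by $3$ and $N$ by $1$. So $2\ell(g)=\operatorname{inv}(g)-N(g)$, by \eqref{eq:descent} and induction. For $g=g_A$, a pair $(x,y)\in X_{ij}\times X_{kl}$ satisfies $x<y$ and $g(x)>g(y)$ if and only if $j<l$ and $k<i$. This proves \eqref{eq:lenA}.

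Now subtract \eqref{eq:lenA} for $A$ from \eqref{eq:lenA} for $A_T$, and use Lemma~\ref{lem:split}. The linear terms give the last two sums in \eqref{eq:lenw}. The quadratic terms that survive come from two rows of $A_T$ lying over the same row $i$ of $A$. They are $t_{il}(A-T)_{ij}$ and $(A-T_\theta)_{il}\,t_{-i,-j}$, for $j<l$. The substitution $(i,j,l)\mapsto(-i,-l,-j)$ turns the latter into $t_{il}(A-T_\theta)_{ij}$, and \eqref{eq:lenw} follows.
\end{proof}

\begin{rem}
Two auxiliary expressions in the arXiv text of \cite{FLLLW} appear to contain misprints. Take $t_{01}=1$, with all other entries of $T$ zero up to periodicity, and suppose that the nonzero entries in row $0$ of $A$ are $a_{0,-1}=a_{00}=a_{01}=1$. Then $w_{A,T}=s_0$, in agreement with \eqref{eq:lenw}, but the closed expression for $\ell(w_{A,T})$ in \S4.1 there gives $2$. Also, $\gamma$ enters the expression for $\beta(A,S,T)$ in \S5.3 there with the sign opposite to that in Corollary~\ref{cor:standard}. Neither point affects the formula for $e_Be_A$, which is stated there, as here, in terms of the actual length of $w_{A,T}$.
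\end{rem}

\end{document}
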